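\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LI}{\mathcal{L}^{\text{int}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\mathbb{F}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Poin}{\mathrm{Poin}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\TT}{\mathbf{2}+\mathbf{2}}
\newcommand{\TTO}{\mathbf{2}+\mathbf{2}+\mathbf{1}}
\newcommand{\TTT}{\mathbf{2}+\mathbf{2}+\mathbf{2}}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{coro}{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
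\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\title{Koszul Varchenko-Gel'fand Rings of Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The graded Varchenko-Gel'fand ring of a supersolvable arrangement is Koszul, but the ring of a cone inside it need not be. Dorpalen-Barry asked for a condition on the intersection poset of a cone which forces Koszulity, and whether an arrangement with a Koszul ring must be supersolvable. We answer both questions. We introduce peelable posets, which include supersolvable geometric lattices and flag complexes, and show that they give Koszul rings over every field. In Type A, the cone of a poset with no induced $\TTO$ is peelable and has an aspherical complexified complement. The ring of a poset cone is quadratic exactly when there is no induced $\TTT$, but no finite list of forbidden subposets describes Koszulity. Finally, we give eleven planes in $\R^3$ which are not supersolvable and whose ring is Koszul over every field.
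\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a finite set of linear hyperplanes in $\R^\ell$, and let $\K$ be a \emph{cone} of $\A$, i.e. a nonempty intersection of open halfspaces bounded by hyperplanes of $\A$. Fix a field $\kk$. The $\kk$-valued functions on the chambers inside $\K$ form a ring, filtered by degree in the Heaviside functions of the hyperplanes. This paper is about its associated graded ring $\V(\K)$. Varchenko and Gel'fand \cite{VG} described this ring for $\K=\R^\ell$, in which case we write $\V(\A)$. Dorpalen-Barry \cite{DB} described it for all cones, and Dorpalen-Barry, Proudfoot and Wang \cite{DPW} extended the description to conditional oriented matroids.

It is shown in \cite{DB} that $\V(\A)$ is Koszul when $\A$ is supersolvable, in parallel with results of Shelton-Yuzvinsky \cite{SY} and Peeva \cite{Peeva} on Orlik-Solomon algebras; see also \cite{ARS}. The same paper exhibits a cone of the braid arrangement whose ring is not Koszul, and ends with two questions.
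\begin{enumerate}
\item Does some combinatorial condition on the intersection poset of $\K$, analogous to supersolvability, imply that $\V(\K)$ is Koszul?
\item If $\V(\A)$ is Koszul, must $\A$ be supersolvable?
\end{enumerate}

Our main results, Theorems \ref{thm:peel} and \ref{thm:posets}, answer the first question and work out the answer in Type A. They reach cones for which the Gr\"obner basis method of \cite{DB} fails (Example \ref{ex:nogb}). Theorem \ref{thm:eleven} answers the second question.

The algebraic tool behind Theorem \ref{thm:peel} is the Koszul filtration of Conca, Trung and Valla \cite{CTV}. A different extension of supersolvability beyond lattices, modelled on towers of fibrations, is due to Bibby and Delucchi \cite{BD}. Le, Lowen and McCullough \cite{LLM} recently found non-supersolvable rational arrangements with Koszul Orlik-Solomon algebras, building on work of Falk and Proudfoot \cite{FP}. This settles the second question in characteristic two, where the two rings agree. Theorem \ref{thm:eleven} follows their lead in using \cite{FP}, and what it adds is the statement for $\V(\A)$ in all characteristics.

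\subsection{Structure of this Paper}

We state the results in Section \ref{sec:results} and illustrate them in Section \ref{sec:example}. Section \ref{sec:background} collects what we need about $\V(\K)$, poset cones and Koszul algebras. Theorems \ref{thm:peel} and \ref{thm:eleven} are proved in Section \ref{sec:peel}. The positive part of Theorem \ref{thm:posets} is proved in Section \ref{sec:positive}, and the rest in Section \ref{sec:negative}.

\subsection{Statement of Main Results}\label{sec:results}

Write $\LL(\A)$ for the lattice of intersections of $\A$ under reverse inclusion, with bottom element $\hat0=\R^\ell$. The intersections which meet $\K$ form an order ideal $\LI(\K)$. If $\J$ is an order ideal and $H\in\J$ is a hyperplane, we define the \emph{deletion} and the \emph{link} of $H$ by
\[
\J-H:=\{X\in\J\mid H\not\le X\},\qquad
\J/H:=\{X\in\J-H\mid X\vee H\in\J\}.
\]
Both are order ideals, and both depend only on the abstract poset $\J$ and its atom $H$.

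\begin{defn}
A \emph{peeling family} for $\LL=\LI(\K)$ is a set $\F$ of order ideals of $\LL$ with the following property. Every $\J\in\F$ other than $\LL$ can be written as
\[
\J=\J'-H\qquad\text{with }\J'\in\F\text{ and }\J'/H\in\F .
\]
We call $\LL$ \emph{peelable} if some peeling family contains $\{\hat0\}$.
\end{defn}

Informally, the hyperplanes can be deleted one at a time, so that every link which appears can itself be reached by such deletions.

\begin{thm}\label{thm:peel}
If $\LI(\K)$ is peelable, then $\V(\K)$ is Koszul over every field. Supersolvable geometric lattices are peelable. If $\LI(\K)$ is the face poset of a simplicial complex, then it is peelable if and only if the complex is flag, if and only if $\V(\K)$ is Koszul.
\end{thm}

Thus one condition covers both the theorem of \cite{DB} and the relevant case of Fr\"oberg's theorem on quadratic monomial rings \cite{Froberg}.

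The cones of the braid arrangement correspond to partial orders $P$ on $[n]$, see \cite{DKR}. We put
\[
\K(P):=\{x\in\R^n\mid x_p<x_q\text{ whenever }p<q\text{ in }P\},
\]
and abbreviate $\LI(\K(P))$ and $\V(\K(P))$ to $\LL(P)$ and $\V(P)$. The complexified complement of the cone is
\[
M(P):=\{z\in\CC^n\mid \operatorname{Re}z\in\K(P),\ z_p\ne z_q\text{ for }p\ne q\}.
\]
We write $\TT$, $\TTO$ and $\TTT$ for disjoint unions of chains of the indicated sizes. A poset \emph{avoids} one of these if it has no such induced subposet.

\begin{thm}\label{thm:posets}
Let $P$ be a finite poset and $\kk$ any field.
\begin{itemize}
\item[(a)] Suppose that $P$ avoids $\TTO$ after its isolated elements are discarded. Then $\LL(P)$ is peelable, $\V(P)$ is Koszul, and $M(P)$ is a $K(\pi,1)$.
\item[(b)] The ring $\V(P)$ is quadratic if and only if $P$ avoids $\TTT$. If $P$ contains $\TTT$, then $M(P)$ is not a $K(\pi,1)$.
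\item[(c)] Koszulity of $\V(P)$ passes to induced subposets, and there are infinitely many minimal posets for which it fails. Infinitely many of these have quadratic rings.
\end{itemize}
\end{thm}

The counterexample in \cite{DB} is the poset $\TTT$ itself. The next statement includes the two main families of \cite{DKR}.

\begin{coro}
If $P$ is an interval order (i.e. avoids $\TT$) or has width two, then $\V(P)$ is Koszul and $M(P)$ is a $K(\pi,1)$. For a disjoint union of chains, each of these two properties holds if and only if at most two of the chains have more than one element.
\end{coro}

\begin{thm}\label{thm:eleven}
Let $\B$ be the arrangement in $\R^3$ defined by the eleven forms
\[
x,\quad y,\quad z,\quad x\pm y,\quad x\pm z,\quad y\pm z,\quad x-2z,\quad y-2z .
\]
Then $\B$ is not supersolvable, and $\V(\B)$ is Koszul over every field.
\end{thm}

We do not obtain a necessary and sufficient condition for Koszulity, even in Type A. Theorem \ref{thm:posets}(c) shows that such a condition cannot be checked on subposets of bounded size.

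\subsection{An extended example}\label{sec:example}

Let $P$ be the interval order on $[5]$ in which $p$ lies below $q$ when $q-p\ge3$. We name intersections by the nonsingleton blocks of their set partitions. The poset $\LL(P)$ has the following elements above $\hat0$.
\[
\begin{array}{c|l}
\text{rank }1&12,\ 13,\ 23,\ 24,\ 34,\ 35,\ 45\\
\text{rank }2&123,\ 234,\ 345,\ 12|34,\ 12|35,\ 12|45,\ 13|24,\ 13|45,\ 23|45,\ 24|35\\
\text{rank }3&123|45,\ 12|345
\end{array}
\]
The Hilbert series of $\V(P)$ is $1+7t+13t^2+4t^3=(1+4t)(1+3t+t^2)$. Unlike that of a supersolvable arrangement, it does not split over $\mathbb{Z}$.

Deleting the hyperplane $13$ gives $\LL(Q)$, where $Q$ is $P$ with the relation $1<3$ added. The link is
\[
\LL(P)/13=\{\hat0,\ 12,\ 23,\ 24,\ 45,\ 12|45,\ 23|45\}.
\]
This equals $\LL(Q'')$, where $Q''$ is $Q$ with $3<4$ and $3<5$ added. Both $Q$ and $Q''$ are again interval orders, and the link is reached from $\LL(P)$ by deleting $13$, $35$ and $34$. In the ring, this says that the annihilator of $e_{13}$ is the ideal $(e_{13},e_{35},e_{34})$. We will see that the interval orders extending $P$ give a peeling family.

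\section{Background}\label{sec:background}

\subsection{The Varchenko-Gel'fand Ring}

We use the following case of \cite[Theorem 1]{DB}. The ring $\V(\A)$ is the quotient of $\kk[e_H\mid H\in\A]$ by the squares $e_H^2$ and by one relation $\sum_{H\in C}\pm e_{C\setminus H}$ for each circuit $C$. Here $e_S=\prod_{H\in S}e_H$. For any ordering of $\A$, the monomials of the no broken circuit (NBC) sets form a basis. For a cone, $\dim\V(\K)$ is the number of NBC sets whose intersection meets $\K$.

All terms of a relation have the same intersection. Hence
\[
\V(\A)=\bigoplus_{X\in\LL(\A)}\V_X,\qquad \V_X\V_Y\subseteq\V_{X\vee Y},
\]
where $\V_X$ is spanned by the $e_S$ with $\bigcap S=X$ and lies in degree $\rk X$. For an order ideal $\J$, put
\[
\V(\J):=\V(\A)\Big/\bigoplus_{X\notin\J}\V_X .
\]

We have $\V(\K)=\V(\LI(\K))$. Indeed, if $\bigcap S$ misses $\K$, then by convexity some sign pattern on $S$ does not occur in $\K$. The indicator function of that pattern vanishes on $\K$ and has top term $\pm e_S$. So restriction gives a surjection $\V(\LI(\K))\to\V(\K)$, and the dimensions agree.

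\begin{lemma}\label{lem:ses}
We have $e_H\V(\A)=\bigoplus_{X\ge H}\V_X$. If $H$ lies in an order ideal $\J$, then multiplication by $e_H$ gives an exact sequence of graded $\V(\A)$-modules
\[
0\longrightarrow\V(\J/H)(-1)\longrightarrow\V(\J)\longrightarrow\V(\J-H)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Order $\A$ with $H$ first. An NBC set contains $H$ exactly when its intersection is $\ge H$. Adding $H$ is a bijection from the NBC sets without $H$ to those with $H$. So $e_H$ kills $\bigoplus_{X\ge H}\V_X$ and maps $\bigoplus_{Y\not\ge H}\V_Y$ isomorphically onto it, sending $\V_Y$ into $\V_{Y\vee H}$. Both statements follow.
\end{proof}

For any $X\in\LL(\A)$, not necessarily in $\J$, the ring $\V(\J\cap[\hat0,X])$ is both a subalgebra and a quotient of $\V(\J)$. In other words, it is a graded \emph{retract} of $\V(\J)$.

\subsection{Poset Cones}

Intersections of the braid arrangement are set partitions $\pi$ of $[n]$. Its hyperplanes are the \emph{edges} $pq$. Draw an arrow from a block $B$ of $\pi$ to a block $B'$ when some element of $B$ is below some element of $B'$ in $P$. Then $\pi\in\LL(P)$ if and only if this digraph has no directed cycle, loops included.

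A strictly increasing real function on an induced subposet extends to all of $P$. So if $X$ has a single nonsingleton block $T$, then $\LL(P)\cap[\hat0,X]=\LL(P|_T)$. In particular $\V(P|_T)$ is a retract of $\V(P)$.

We write $D(q)$ and $U(q)$ for the sets of elements strictly below and strictly above $q$. An induced $\TT$ is the same as a pair of relations $a<b$, $c<d$ with $a\not<d$ and $c\not<b$. Thus $P$ avoids $\TT$ exactly when the sets $D(q)$ form a chain under inclusion.

\subsection{Some Commutative Algebra}

All algebras are standard graded over $\kk$. An $R$-module $N$ is \emph{linear} if $\Tor^R_i(N,\kk)_j=0$ for $j\ne i$, and $R$ is \emph{Koszul} if $\kk$ is linear. In that case $\mathrm{Ext}_R(\kk,\kk)$ is the quadratic dual $R^!$. This is the tensor algebra on $R_1^*$ modulo the subspace $R_2^*\subseteq R_1^*\otimes R_1^*$. The facts below are standard; see \cite[Chapter 2]{PP} and \cite{Gulliksen}.

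\begin{lemma}\label{lem:algebra}
\begin{itemize}
\item[(a)] Let $R\to S$ be a surjection such that $S$ is a linear $R$-module. Then $R$ is Koszul if and only if $S$ is, and in that case $S^!\to R^!$ is injective.
\item[(b)] A graded retract of a Koszul algebra is Koszul, and a graded retract of a quadratic algebra is quadratic.
\item[(c)] Let $S$ be a quotient of $R$, and let $R\ltimes S(-1)$ be the trivial square-zero extension. If it is Koszul, then $R$ is Koszul and $S$ is a linear $R$-module.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use the spectral sequence
\[
E^2_{pq}=\Tor^S_p(\kk,\kk)\otimes\Tor^R_q(S,\kk)\Longrightarrow\Tor^R_{p+q}(\kk,\kk).
\]
If $S$ is Koszul, then $E^2_{pq}$ lies in internal degree $p+q$. So $R$ is Koszul, the sequence degenerates, and $\Tor^R(\kk,\kk)\to\Tor^S(\kk,\kk)$ is onto. If $S$ is not Koszul, then a nonlinear class in $E^2_{p0}$ with $p$ minimal survives, so $R$ is not Koszul.

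For (b), $\Tor(\kk,\kk)$ of a retract is a direct summand of that of the algebra. Part (c) follows from Gulliksen's formula $P^R_\kk/(1-stP^R_S)$ for the bigraded Poincar\'e series of $\kk$ over $R\ltimes S(-1)$, where $s$ and $t$ record internal and homological degree.
\end{proof}

\section{Proofs of Theorems \ref{thm:peel} and \ref{thm:eleven}}\label{sec:peel}

\begin{prop}\label{prop:linear}
If $\J$ belongs to a peeling family for $\LL$, then $\V(\J)$ is a linear $\V(\LL)$-module.
\end{prop}

\begin{proof}
Let $R=\V(\LL)$. We show that $\Tor_i^R(\V(\J),\kk)_j=0$ for $j\ne i$, by induction on $i$ and then by descending induction on $\#\J$. This is clear when $i=0$ or $\J=\LL$. Otherwise write $\J=\J'-H$ as in the definition. Lemma \ref{lem:ses} gives an exact sequence
\[
\Tor^R_i(\V(\J'),\kk)_j\longrightarrow\Tor^R_i(\V(\J),\kk)_j\longrightarrow\Tor^R_{i-1}(\V(\J'/H),\kk)_{j-1},
\]
whose outer terms vanish by induction.
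\end{proof}

Two observations are immediate from the definition. A union of peeling families is a peeling family. Also, every member of a peeling family is obtained from $\LL$ by deletions, so it has the form
\[
\LL_E:=\{X\in\LL\mid\text{no element of }E\text{ is }\le X\}
\]
for a set $E$ of atoms. Recall that an element $X$ of a geometric lattice is \emph{modular} if $\rk X+\rk Y=\rk(X\vee Y)+\rk(X\wedge Y)$ for all $Y$. The lattice is \emph{supersolvable} if it has a maximal chain of modular elements \cite{Stanley}.

\begin{lemma}\label{lem:modular}
Let $\hat0=X_0<X_1<\dots<X_r$ be modular elements of a geometric lattice $\LL$, with $\rk X_i=i$. Let $E_i$ be the set of atoms below $X_i$. Then the ideals $\LL_E$ with $E_{i-1}\subseteq E\subseteq E_i$ for some $i$ form a peeling family.
\end{lemma}

\begin{proof}
It suffices to show that $\LL_E/H=\LL_{E_i}$ whenever $E_{i-1}\subseteq E\subseteq E_i$ and $H\in E_i\setminus E$. If $Y\in\LL_{E_i}$, then modularity of $X_i$ gives $(Y\vee H)\wedge X_i=H$, so $Y\in\LL_E/H$.

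Conversely, suppose that $Y\in\LL_E-H$ lies above some $H'\in E_i$. Then $H$ and $H'$ are distinct and not below $X_{i-1}$. By modularity, $(H\vee H')\wedge X_{i-1}$ is an atom. It belongs to $E$ and lies below $Y\vee H$, so $Y\notin\LL_E/H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peel}]
Since $\V(\{\hat0\})=\kk$, the first statement follows from Proposition \ref{prop:linear}. The second follows from Lemma \ref{lem:modular}.

In a flag complex, the link of a vertex in an induced subcomplex is again induced. So the induced subcomplexes form a peeling family. Finally, when $\LI(\K)$ is a simplicial complex, $\V(\K)$ is its Stanley-Reisner ring modulo the squares of the variables. This is quadratic only if the complex is flag, and Koszul algebras are quadratic.
\end{proof}

\begin{remark}\label{rem:rank3}
A peelable geometric lattice $\LL$ of rank three is supersolvable. Let $H$ and $H'$ be the first two atoms deleted on the way to $\{\hat0\}$. The link $(\LL-H)/H'$ consists of $\hat0$ and the atoms not below $H\vee H'$. It must have the form $\LL_E$, so every element of rank two shares an atom with $H\vee H'$. Thus $H\vee H'$ is modular. With Theorem \ref{thm:eleven}, this shows that peelability is not necessary for Koszulity.
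\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:eleven}]
We realize half of $\B$ as a cone of a supersolvable arrangement. Let $\T$ be the arrangement in $\R^4$ consisting of the nine hyperplanes of Type $B_3$ in the coordinates $x,y,z$, together with
\[
u=0,\qquad u=\pm z,\qquad u=x,\qquad u=y .
\]
Any two of the last five meet inside a hyperplane of $B_3$. So $B_3$ gives a modular coatom, and $\T$ is supersolvable.

Let $X=\{z=u=0\}$. The set $E$ of hyperplanes containing $X$ consists of $z=0$, $u=0$ and $u=\pm z$. Every $Y\in\LL(\T)$ is an intersection of Type $B_4$. Hence either $Y$ lies in a member of $E$, or $(z,u)$ maps $Y$ onto $\R^2$. It follows that $X$ is modular, and that the cone $\K=\{0<z<u\}$ has $\LI(\K)=\LL(\T)_E$. By Lemma \ref{lem:modular} and Proposition \ref{prop:linear}, $\V(\K)$ is a linear module over the Koszul algebra $\V(\T)$. So $\V(\K)$ is Koszul by Lemma \ref{lem:algebra}(a).

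The ten hyperplanes of $\T$ which meet $\K$ cut the affine plane $\{z=1,\ u=2\}$ in the lines
\begin{equation}\label{eq:lines}
x\in\{-1,0,1,2\},\qquad y\in\{-1,0,1,2\},\qquad x=\pm y .
\end{equation}
Every element of $\LI(\K)$ meets this plane transversally. So $\LI(\K)$ is the intersection poset of \eqref{eq:lines}, and the two have equally many chambers. Restriction to the plane therefore identifies the chambers and the Heaviside functions. As \eqref{eq:lines} is also the slice $z=1$ of $\B$, we obtain
\[
\V(\K)\cong\V(\LL(\B)-H),\qquad H=\{z=0\}.
\]
Lemma \ref{lem:modular} for the chain $\hat0<H$ shows that this Koszul algebra is a linear $\V(\B)$-module. Hence $\V(\B)$ is Koszul, again by Lemma \ref{lem:algebra}(a).

The arrangement \eqref{eq:lines} has sixteen grid points, seven incidences between grid points and diagonals, and two further double points. So
\[
\Poin(\B,t)=(1+t)(1+10t+25t^2)=(1+t)(1+5t)^2 .
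\]
By Stanley's factorization theorem \cite{Stanley}, a modular element of rank two would lie on six planes. No line lies on more than five planes of $\B$, so $\B$ is not supersolvable.
\end{proof}

\section{Posets avoiding $\TTO$}\label{sec:positive}

In this section we prove Theorem \ref{thm:posets}(a). An \emph{extension} of $P$ is a partial order $Q$ on the same set which contains all relations of $P$. We call $Q$ \emph{faithful} over $P$ if both relations of every $\TT$ in $Q$ already hold in $P$. Faithfulness is transitive, and linear extensions are faithful. If $P$ avoids $\TTO$, then so does every faithful extension.

\subsection{Removing one relation}

Let $p<q$ be a cover relation of a poset $Q$. Put
\[
D=D(q)\setminus\{p\},\qquad U=U(p)\setminus\{q\},
\]
and let $N$ be the complement of $D\cup U\cup\{p,q\}$. We define two more posets:
\begin{itemize}
\item $Q'$ is $Q$ with the relation $p<q$ removed;
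\item $Q''$ is $Q$ with relations added so that $D<p<q<U$, and hence $D<U$.
\end{itemize}
The second is a partial order because $D$, $D\cup\{p\}$ and $D\cup\{p,q\}$ are down-sets of $Q$ disjoint from $U$, and dually.

\begin{lemma}\label{lem:wall}
Suppose that $p<q$ belongs to no $\TT$ of $Q$. Then
\[
\LL(Q)=\LL(Q')-pq,\qquad \LL(Q')/pq=\LL(Q''),
\]
and $Q''$ is faithful over $Q$.
\end{lemma}

\begin{proof}
A relation inside $N$ would form a $\TT$ with $p<q$, so $N$ is an antichain. It follows that in $Q'$, everything below an element of $N\cup\{p,q\}$ lies in $D$, and everything above one lies in $U$. For $x\in\K(Q')$, let
\[
I(x):=\Big(\max_{r\in D}x_r,\ \min_{r\in U}x_r\Big),
\]
with infinite endpoints if $D$ or $U$ is empty. We have shown:
\begin{equation}\label{eq:move}
\text{coordinates indexed by $N\cup\{p,q\}$ can be moved to any values in $I(x)$ without leaving $\K(Q')$.}
\end{equation}

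Let $\pi$ be a partition separating $p$ from $q$. We claim that the following are equivalent:
\begin{itemize}
\item[(i)] $\pi\in\LL(Q'')$;
\item[(ii)] $\pi\vee pq\in\LL(Q')$;
\item[(iii)] some $x\in\K(Q')$ is constant on the blocks of $\pi$ and has $x_q\le x_p$.
\end{itemize}
Each of them provides an $x\in\K(Q')$, constant on the blocks of $\pi$, with $x_p,x_q\in I(x)$. The blocks of $p$ and $q$ then avoid $D\cup U$. By \eqref{eq:move} we can place these two blocks anywhere in $I(x)$, which gives all three conditions.

The equivalence of (i) and (ii) computes the link. If $\pi\in\LL(Q')-pq$, then either $\pi\in\LL(Q)$ or (iii) holds, and in the latter case $\pi\in\LL(Q'')\subseteq\LL(Q)$. This computes the deletion.

Finally, let $a<b$, $c<d$ be a $\TT$ of $Q''$, and suppose that $a<b$ fails in $Q$. Then $a\in D\cup\{p,q\}$ and $b\in U\cup\{p,q\}$. From $a\not<d$ and $c\not<b$ we get $d\notin U$ and $c\notin D$. So $c,d\in N\cup\{p,q\}$, which forces $(c,d)=(p,q)$. But then $a\in D$, and so $a<d$, a contradiction.
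\end{proof}

The next lemma is where we use the forbidden subposet.

\begin{lemma}\label{lem:remove}
Let $P$ avoid $\TTO$, and let $Q\ne P$ be a faithful extension. Then $Q$ has a cover relation $p<q$, not in $P$, such that $Q'$ is faithful over $P$.
\end{lemma}

\begin{proof}
Relations and the sets $D(\cdot)$, $U(\cdot)$ refer to $Q$ unless we say otherwise. Among the relations $p<q$ which fail in $P$, choose one minimizing $\#D(q)+\#U(p)$. We claim that
\begin{equation}\label{eq:claim}
\text{if $p<r$, $s<q$ and $s\not<r$, then $p<r$ and $s<q$ both hold in $P$.}
\end{equation}
By duality it is enough to rule out that $p<r$ fails in $P$. If it does, then minimality gives $\#D(r)\ge\#D(q)$. Since $s\in D(q)\setminus D(r)$, there is some $s'\in D(r)\setminus D(q)$. Then $s'<r$, $s<q$ is a $\TT$ of $Q$, hence of $P$.

In $P$, the element $p$ is below neither $r$ nor $q$, so it is below none of these four elements. Also $p\ge s'$ would give $s'<q$, and $p\ge s$ would give $s<r$. So $p$ completes a $\TTO$ in $P$. This contradiction proves \eqref{eq:claim}.

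Taking $r=s$ in \eqref{eq:claim} shows that $p<q$ is a cover. A $\TT$ of $Q'$ which is not one of $Q$ consists of relations $p<r$ and $s<q$ with $s\not<r$. These hold in $P$ by \eqref{eq:claim}.
\end{proof}

\subsection{Peeling}

We state the next result in a relative form, which we will need twice.

\begin{prop}\label{prop:family}
Let $\Lambda$ be a down-set of $P$ such that $P|_\Lambda$ avoids $\TTO$. Suppose that each element outside $\Lambda$ is either minimal in $P$ or above all of $\Lambda$. Then the ideals $\LL(Q)$, where $Q$ is obtained from $P$ by replacing $P|_\Lambda$ with a faithful extension, form a peeling family for $\LL(P)$.
\end{prop}

\begin{proof}
Let $Q\ne P$ be such a poset, and apply Lemma \ref{lem:remove} to $Q|_\Lambda$ to find $p<q$. Suppose that $r<s$ formed a $\TT$ with it in $Q$. Then $s$ is neither minimal nor above $p$, so $s\in\Lambda$ and hence $r\in\Lambda$. This is impossible, since $Q|_\Lambda$ is faithful and $p<q$ fails in $P$.

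So Lemma \ref{lem:wall} applies. The posets $Q'$ and $Q''$ differ from $Q$ only on $\Lambda$. Their restrictions to $\Lambda$ are faithful over $P|_\Lambda$, by Lemmas \ref{lem:remove} and \ref{lem:wall} respectively.
\end{proof}

When $P$ avoids $\TTO$ we may take $\Lambda=P$. The family then contains $\{\hat0\}$, which comes from any linear extension. So $\LL(P)$ is peelable.

For $P$ as in Theorem \ref{thm:posets}(a), first let $\Lambda$ be the set of non-isolated elements. The resulting family contains $\LL(Q)$, where $Q$ is a chain together with isolated elements. This $Q$ avoids $\TT$. Adjoining the family just constructed for $\LL(Q)$ shows that $\LL(P)$ is peelable. By Theorem \ref{thm:peel}, $\V(P)$ is Koszul.

\subsection{Asphericity}

\begin{prop}\label{prop:kpi1}
If $P$ avoids $\TTO$, then $M(P)$ is a $K(\pi,1)$, and $\pi_1M(Q)\to\pi_1M(P)$ is injective for every faithful extension $Q$.
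\end{prop}

\begin{proof}
We induct on the number of incomparable pairs. If $P$ is a chain, then $M(P)$ is convex.

Otherwise let $Q_0\ne P$ be a faithful extension. Repeated use of Lemma \ref{lem:remove} leads from $Q_0$ to a faithful extension $Q$ with $Q'=P$. Since $Q_0$ is faithful over $Q$, induction reduces us to showing that $M(P)$ is aspherical and that $\pi_1M(Q)$ injects.

In the notation of Lemma \ref{lem:wall}, let
\[
M^\circ:=\{z\in M(P)\mid x_p,x_q\in I(x),\text{ where }x=\operatorname{Re}z\}.
\]
If $x_q\le x_p$, then both lie in $I(x)$. So we have an open cover
\[
M(P)=M(Q)\cup M^\circ,\qquad M(Q)\cap M^\circ=M(Q'').
\]
Each of these spaces is an open convex set minus subspaces of codimension two, and so is connected. By induction $M(Q)$ and $M(Q'')$ are aspherical, and $\pi_1M(Q'')\to\pi_1M(Q)$ is injective.

Identify the strip $I(x)+i\R$ with $\CC$, continuously in $x$, by an increasing reparametrization of the real part. Recording $(z_p,z_q)$ gives a map $\varphi$ from $M^\circ$ to the configuration space $\mathrm{Conf}_2(\CC)$. A compactly supported homeomorphism of $\CC$ acts on $M^\circ$ by moving those coordinates which lie in the strip. These are indexed by elements of $N\cup\{p,q\}$, so the action is well defined by \eqref{eq:move}.

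The map $\varphi$ is equivariant, and the action on $\mathrm{Conf}_2(\CC)$ has local sections. Hence $\varphi$ is a fiber bundle over a space homotopy equivalent to a circle. Moreover $M(Q'')$ is the preimage of the convex set where the first point lies to the left of the second. So $M(Q'')$ is homotopy equivalent to the fiber. It follows that $M^\circ$ is aspherical and that $\pi_1M(Q'')\to\pi_1M^\circ$ is injective.

By Whitehead's theorem, the union of two aspherical spaces along an aspherical subspace which is $\pi_1$-injective in both is aspherical. Its fundamental group is the amalgamated product, into which both factors inject; see \cite{ScottWall}.
\end{proof}

Forgetting an isolated element of $P$ is a pullback of the Fadell-Neuwirth bundle \cite{FN}, whose fiber is a punctured plane. So adding isolated elements preserves asphericity. This completes the proof of Theorem \ref{thm:posets}(a).

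Taking $P$ to be an antichain in Proposition \ref{prop:kpi1} shows that $\pi_1M(Q)$ embeds in the pure braid group for every interval order $Q$.

\begin{example}\label{ex:nogb}
Let $P$ be the interval order on $[8]$ in which $p$ lies below $q$ when $q-p\ge4$. Then $\V(P)$ is Koszul, but its ideal has no quadratic Gr\"obner basis in the variables $e_{pq}$.

Suppose it had one. A three-element antichain gives a single three-term relation. Its leading monomial is a product of two edges, and we call their common vertex the \emph{apex}. Nonzero products of two disjoint edges are standard monomials.

Let $\{r,v,w\}$ and $\{s,v,w\}$ be antichains with $r$ and $s$ comparable. Then $e_{vw}e_{rv}e_{sw}$ and $e_{vw}e_{rw}e_{sv}$ vanish, so each has a quadratic leading monomial as a factor. If $r$ were the apex of $\{r,v,w\}$, then both $w$ and $v$ would be the apex of $\{s,v,w\}$. So $r$ is not the apex.

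Using $s\in\{1,2,7,8\}$, we find that $345$ and $346$ have apex $4$, while $356$ and $456$ have apex $5$. Then $e_{35}e_{45}e_{46}e_{36}$ is standard. But this monomial is zero, since its edges form a circuit.
\end{example}

\section{Obstructions to Koszulity}\label{sec:negative}

\subsection{Proof of Theorem \ref{thm:posets}(b)}

Suppose that $P$ avoids $\TTT$, and let $\pi\notin\LL(P)$. Take a shortest directed cycle of blocks $B_1,\dots,B_k$, witnessed by relations $a_s<b_s$ with $a_s\in B_s$ and $b_s\in B_{s+1}$. Minimality gives $a_s\not<b_t$ for $s\ne t$. If $k\ge3$, three of these relations would form a $\TTT$. So $k\le2$.

If $k=1$, Lemma \ref{lem:ses} shows that $\V_\pi$ consists of multiples of $e_{a_1b_1}$. If $k=2$, we apply that lemma to each of the two blocks, and see that $\V_\pi$ consists of multiples of $e_{a_1b_2}e_{a_2b_1}$. In either case the monomial in question vanishes in $\V(P)$. So $\V(P)$ is the quotient of the quadratic ring of the braid arrangement by elements of degree at most two, and is quadratic.

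Now let $a_s<b_s$ for $s\in\mathbb{Z}/3$ be an induced $\TTT$. Consider the three forms $\zeta_s=z_{b_s}-z_{a_{s+1}}$, and let $X$ be the intersection of their hyperplanes. They map $\K(P)$ onto the halfspace $\{\xi_1+\xi_2+\xi_3>0\}$ of $\R^3$. So the retract $\V(\LL(P)\cap[\hat0,X])$ is
\[
\kk[e_1,e_2,e_3]/(e_1^2,e_2^2,e_3^2,e_1e_2e_3),
\]
which is not quadratic. By Lemma \ref{lem:algebra}(b), neither is $\V(P)$.

Let $M'\supseteq M(P)$ be the complement of just these three hyperplanes in $\K(P)+i\R^n$. Projecting first to $(\zeta_1,\zeta_2,\zeta_3)$ and then to the arguments $\theta_s$ of the $\zeta_s$ gives two maps with convex fibers. They show that $M'$ is homotopy equivalent to
\[
\{\theta\in(S^1)^3\mid\cos\theta_s>0\text{ for some }s\}.
\]
This is a three-torus minus a closed ball, so $\pi_2M'\ne0$.

Choose a generic real vector $v\in X$. Translation by $i\lambda v$ preserves $M'$, and for large $\lambda$ it carries any given compact subset of $M'$ into $M(P)$. So an essential sphere in $M'$ can be moved into $M(P)$, and $\pi_2M(P)\ne0$. \qed

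\subsection{An obstruction in high degree}

The remaining obstructions come from the kernel of a map of quadratic duals.

\begin{lemma}\label{lem:path}
Let $Q$ be an extension of $P$, and let $f_0,\dots,f_m$ be distinct edges in $\LL(Q)$, with $m\ge2$. Let $T$ be the set of endpoints of $f_0,\dots,f_{m-1}$. Suppose that
\begin{itemize}
\item[(i)] $f_0$ and $f_1$ are disjoint;
\item[(ii)] $f_{s-1}\vee f_s\notin\LL(Q)$ for $1\le s\le m$;
\item[(iii)] $f_m$ joins an element of $T$ to an element $u\notin T$ which is incomparable in $P$ to all of $T$.
\end{itemize}
If $\V(P)$ is Koszul, then $\V(Q)$ is not a linear $\V(P)$-module.
\end{lemma}

\begin{proof}
Let $t_f$ be the generator dual to $e_f$. We use graded commutators, so that $[t_f,t_g]=t_ft_g+t_gt_f$. The defining relations of $\V(P)^!$ are of two kinds:
\begin{itemize}
\item $[t_f,t_g]=0$ for disjoint edges with $f\vee g\in\LL(P)$;
\item $[t_f,t_g]=\pm[t_g,t_h]=\pm[t_h,t_f]$ for the three edges of a three-element antichain.
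\end{itemize}
The same description holds for $Q$. Put $\kappa_0=t_{f_0}$ and $\kappa_s=[t_{f_s},\kappa_{s-1}]$. By Lemma \ref{lem:algebra}(a), it suffices to show that $\kappa_m$ vanishes in $\V(P)^!$ but not in $\V(Q)^!$.

In $\V(P)^!$, let $G$ be the subalgebra generated by the $t_{ur}$ with $r\in T$. For an edge $pq\in\LL(P)$ inside $T$, condition (iii) gives
\[
[t_{pq},t_{ur}]=
\begin{cases}
\pm[t_{up},t_{uq}]&\text{if }r\in\{p,q\},\\
0&\text{otherwise.}
\end{cases}
\]
So $[t_{pq},-]$ is a derivation of $G$. For the disjoint edges $f_0$ and $f_1$, both composites of these derivations vanish on the generators. Hence $\kappa_1$ has zero commutator with $G$. By the Jacobi identity, so do $\kappa_2,\dots,\kappa_{m-1}$. Since $t_{f_m}\in G$, we get $\kappa_m=0$.

Next, let $C$ be the algebra generated by $y_0,\dots,y_m$, subject to $y_ry_s+y_sy_r=0$ for $|r-s|\ge2$. Send $t_{f_s}$ to $y_s$ and all other generators of $\V(Q)^!$ to zero. By (ii), every commutator occurring in a defining relation of $\V(Q)^!$ maps to zero, so this defines a homomorphism to $C$.

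The image of $\kappa_m$ is a signed sum of distinct words, one of which is $y_my_{m-1}\cdots y_0$. No relation of $C$ applies to that word, so it cannot cancel. Thus $\kappa_m\ne0$ in $\V(Q)^!$.
\end{proof}

As a first application, the hypothesis of Section \ref{sec:positive} is exactly what its method requires.

\begin{prop}
A poset $P$ avoids $\TTO$ if and only if $\V(P)$ is Koszul and $\V(Q)$ is a linear $\V(P)$-module for every faithful extension $Q$.
\end{prop}

\begin{proof}
One direction follows from Propositions \ref{prop:family} and \ref{prop:linear}.

For the other, let $a<b$, $c<d$ and $u$ form a $\TTO$. We may take both relations to be covers. No other element then lies between two of these five. So $P$ has an extension $Q$ which is the ordinal sum of a chain, these five elements, and another chain, where among the five we add $u<b$ and $u<d$. The only $\TT$ of $Q$ is $a<b$, $c<d$, so $Q$ is faithful. Apply Lemma \ref{lem:path} to the edges $bc$, $ad$, $ua$.
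\end{proof}

\subsection{Proof of Theorem \ref{thm:posets}(c)}

Koszulity passes to induced subposets by Lemma \ref{lem:algebra}(b). For $k\ge2$, we define a poset $P_k$ on the $k+7$ elements $a,c,d,u,i,j,x_0,\dots,x_k$. Put $B=\{a,c,d,x_0,\dots,x_{k-2}\}$ and
\[
\begin{gathered}
D(a)=D(c)=D(u)=\emptyset,\qquad D(x_0)=\{a\},\qquad D(d)=\{c\},\\
D(x_s)=\{a,c,d\}\cup\{x_r\mid r\le s-2\}\quad\text{for }1\le s\le k-1,\\
D(j)=B,\qquad D(x_k)=B\cup\{j\},\qquad D(i)=B\cup\{u\}.
\end{gathered}
\]
Among these sets, the only incomparable pairs are $D(x_0),D(d)$ and $D(x_k),D(i)$. So $P_k$ has exactly two copies of $\TT$, and avoids $\TTT$. By part (b), $P_k$ and all its induced subposets have quadratic rings. It remains to prove two claims, which together show that a minimal non-Koszul subposet of $P_k$ has at least $k-1$ elements.

\medskip

\noindent{\sf Claim 1.} \emph{The ring $\V(P_k)$ is not Koszul.}

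Let $P$ be $P_k$ with $i$ and $j$ removed, and let $Q$ be $P$ with the relation $u<x_k$ added. A point of $\K(P)$ extends to a point of $\K(P_k)$ with equal $i$ and $j$ coordinates if and only if it lies in $\K(Q)$.

Let $X$ be the partition with the two blocks $\{i,j\}$ and $P$. By Lemma \ref{lem:ses}, the retract $\V(\LL(P_k)\cap[\hat0,X])$ is $\V(P)\ltimes\V(Q)(-1)$, with second summand generated by $e_{ij}$. If $\V(P_k)$ were Koszul, Lemma \ref{lem:algebra}(b) and (c) would make $\V(P)$ Koszul and $\V(Q)$ linear over it. This contradicts Lemma \ref{lem:path}, applied to the edges
\[
ad,\quad cx_0,\quad x_0x_1,\quad x_1x_2,\quad\dots,\quad x_{k-1}x_k,\quad ux_{k-1}.
\]
Indeed, $u$ is isolated in $P$. The first two edges give a directed cycle of blocks, since $a<x_0$ and $c<d$. Each later consecutive pair gives a block containing one of the relations $c<x_1$, $x_{s-1}<x_{s+1}$ or $u<x_k$.

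\medskip

\noindent{\sf Claim 2.} \emph{For $1\le m\le k-1$, the poset $\LL(P_k\setminus x_m)$ is peelable.}

Let $\Lambda=\{a,c,d,x_0,\dots,x_{m-1}\}$. This is a down-set of $P_k\setminus x_m$. It avoids $\TTO$, because its only $\TT$ is $a<x_0$, $c<d$, and its other elements lie above $a$. Outside $\Lambda$, the element $u$ is minimal and all others lie above $\Lambda$. Proposition \ref{prop:family} gives a peeling family $\F_1$. It contains $\LL(Q')$ for a poset $Q'$ in which $\Lambda$ has been made a chain.

Let $Q$ be $Q'$ with the relation $j<i$ added. The sets $D(\cdot)$ of $Q$ form a chain, so $Q$ avoids $\TT$. By Proposition \ref{prop:family}, its faithful extensions give a peeling family $\F_2$ for $\LL(Q)$, and $\{\hat0\}\in\F_2$. By Lemma \ref{lem:wall}, we have $\LL(Q)=\LL(Q')-ij$ and $\LL(Q')/ij\in\F_2$. So $\F_1\cup\F_2$ is a peeling family containing $\{\hat0\}$. \qed

\medskip

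In Type A, Koszulity therefore lies strictly between avoiding $\TTO$ and avoiding $\TTT$. We leave open exactly where.

\begin{question}
Is $\V(P)$ Koszul exactly when $M(P)$ is a $K(\pi,1)$? Does either property hold for the eight-element crown, with relations $a_s<b_s$ and $a_s<b_{s+1}$ for $s\in\mathbb{Z}/4$?
\end{question}

\end{document}
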